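\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\Ind}{{\rm Ind}_K^\Q}

\begin{document}
\title{Hodge structures of Siegel modular forms attached to elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\bigskip

Our aim in this article is to determine the {\it Hodge structure} of
the holomorphic Siegel cusp forms $F$ of genus $2$ which Ramakrishnan
and Shahidi ([RS], Theorem B) attach to an elliptic curve $E/\Q$ and
a Hecke character $\chi$ of an imaginary quadratic field $K$. Such an
$F$ is obtained by descent from GL$(4)$, and its only tie to $E$ is
the identity
$$
L(s,F)\,=\,L(s,E_K,\chi).\leqno(0.1)
$$
Since $F$ is {\it neither CAP nor endoscopic}, it cuts out a motive
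$M(F)$ of rank $4$ in the middle cohomology of a Siegel threefold.
The identity (0.1) determines the $\ell$-adic realizations of $M(F)$.
Tate's conjecture predicts much more, namely that $M(F)$ is the
tensor product of $h^1(E)$ with the induced motive $\Ind M(\chi)$. In
particular, the period lattice of $E$ should be visible in the
integrals of $F$ over $3$-cycles. We prove the Hodge-theoretic part
of this prediction for all $K$ and all $\chi$ of weight at least $2$.

Here $\chi$ has {\it weight} $w$ if its motive $M(\chi)$ ([Scha]) has
Hodge type $(w,0)$. Motives have coefficients in a number field $L$,
which we enlarge as needed. We write $M_B$ and $M_\lambda$ for the
Betti and $\lambda$-adic realizations of $M$, and $\G_\Q$, $\G_K$ for
the absolute Galois groups.

\medskip

\noindent{\bf Theorem A} \, \it Let $E$ be a non-CM elliptic curve
over $\Q$, $K$ an imaginary quadratic field, and $\chi$ an algebraic
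Hecke character of $K$ of weight $w\geq 2$. Let $F$ be the
holomorphic Siegel eigenform, generic at the finite places, which
satisfies {\rm (0.1)}. Then there is an $L$-linear isomorphism of
Hodge structures
$$
M(F)_B\,\simeq\,H^1(E(\C),\Q)\otimes\big(\Ind M(\chi)\big)_B
$$
which is $\G_\Q$-equivariant after completion at every finite place
$\lambda$ of $L$. \rm

\medskip

In other words, the lifting is induced by a {\it Hodge class which is
a Tate class at every prime}. The form $F$ has weight ${\rm
sym}^{w-2}\otimes\det^3$, so it is scalar-valued of weight $3$ when
$w=2$. The forms constructed in [RS] are generic at the finite
places. We do not need the hypotheses, made there, that $\chi$ is
anti-cyclotomic and that $w$ is even.

By the {\it periods} of $F$ we mean the coordinates, in an $L$-basis
of $M(F)_B$, of a generator of the line defined by $F$ in
$M(F)_B\otimes_L\C$.

\medskip

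\noindent{\bf Theorem B} \, \it Let $E$, $\chi$ and $F$ be as above,
and write $E(\C)\simeq\C/(\Z+\Z z_E)$.
\begin{enumerate}
\item[(a)] The periods of $F$ span $c\,(L+Lz_E)$ over $L$, for some
$c\in\C^\ast$. In particular, two of them have a transcendental
ratio.
\item[(b)] The Mumford--Tate conjecture holds for $M(F)$, at every
prime $\ell$.
\item[(c)] The Hodge structure $M(F)_B$ determines $E$ up to isogeny
over $\overline\Q$.
\end{enumerate}\rm

\medskip

Both results come from a statement about motives, valid for newforms
of higher weight as well. To formulate it we need some notation. A
{\bf motive} will be an object of Andr\'e's semisimple Tannakian
category ([An]), whose morphisms are the {\it motivated cycles},
built from algebraic cycles and inverses of Lefschetz operators. Let
$X_g/\Q$ be the moduli space of principally polarized abelian
varieties of dimension $g$ with full level $n\geq 3$. Let
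$V_{a_1,\dots,a_g}$ be the irreducible local system on $X_g$ of
highest weight $(a_1,\dots,a_g)$, normalized to be pure of weight
$\sum a_i$. For integers $2\leq k\leq w$, put
$$
V=V_{w-2,w-2,w-2},\qquad V'=V_{w-2,k-2},\qquad V''=V_{k-2}.
$$
The product of abelian varieties defines a map to $X_3$ from the
union of those components of $X_2\times X_1$ on which the two Weil
pairings agree. Pulling back, applying an equivariant map $V\to
V'\boxtimes V''(k-w)$, and extending by zero, we get a {\bf
restriction map}
$$
H^4(X_3,V)\,\longrightarrow\,H^3(X_2,V')\otimes
H^1(X_1,V'')(k-w).\leqno(0.2)
$$

Let $f$ be a non-CM newform of weight $k$, with motive $M(f)$
([Scho]) and Galois representations $\rho_{f,\lambda}$. Let $\chi$
have weight $w\geq k$. There is a unique cuspidal representation
$\Pi$ of GSp$(4,\A)$, generic at every place, which contributes to
$H^3(X_2,V')$ a motive $M(\Pi)$ with
$$
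M(\Pi)_\lambda\,\simeq\,\rho_{f,\lambda}\otimes\Ind\chi_\lambda.\leqno(0.3)
$$
Its existence is known, and will be recovered in Section 3.

\medskip

\noindent{\bf Theorem C} \, \it Let $f$ be a non-CM newform of weight
$k\geq 2$, of any level and character. Let $\chi$ be an algebraic
Hecke character of weight $w\geq k$ of an imaginary quadratic field
$K$, and let $\Pi$ be as in {\rm (0.3)}.
\begin{enumerate}
\item[(a)] For a suitable level $n$, a suitable map {\rm (0.2)},
followed by Hecke projections, gives a map
$$
r:\,H^4(X_3,V)\otimes L\,\longrightarrow\,M(\Pi)_B\otimes M(f)_B(k-w)
$$
which is neither zero nor surjective.
\item[(b)] There are a motive $N$ of rank $2$ over $\Q$ and an
isomorphism of motives
$$
M(\Pi)\,\simeq\,M(f)\otimes N.
$$
\item[(c)] There is an $L$-linear isomorphism of Hodge structures
$N_B\simeq(\Ind M(\chi))_B$ which is $\G_\Q$-equivariant at every
$\lambda$.
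\end{enumerate}\rm

\medskip

Questions of this kind go back to the work of Oda ([O]) and of Murty
and Ramakrishnan ([MR]) on Hilbert modular surfaces, where Hodge
structures are compared through critical $L$-values. That route is
not open to us: such values are expected to see only certain minors
of the period matrix ([Y]), and these do not determine a Hodge
structure of rank $4$. Ichino and Prasanna ([IP]) had the idea of
realizing a functorial transfer by restricting a {\it non-tempered}
class from a larger Shimura variety, and they showed in this way that
the Jacquet--Langlands correspondence is induced by Hodge classes.
For Yoshida lifts, which are endoscopic and contribute motives of
rank $2$, Lemma ([Le]) and Sweeting ([Sw]) constructed algebraic
cycles in the generic case. Sweeting also obtained Hodge classes in
the non-generic case, by restricting classes of type $(2,2)$ from
$X_3$ to $X_2\times X_1$.

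We use the same embedding as [Sw], but a different class. Ours has
type $(3,1)$, so it is not a Hodge class, and it is the residue of an
Eisenstein series rather than a theta series. As a kernel function it
is a dihedral, non-holomorphic relative of Ikeda's kernel for the
Miyawaki lifts ([Ik], [At]). Residual kernels for endoscopic liftings
were introduced in greater generality by Ginzburg ([Gi]); see also
[Ji]. We never have to compute the motive of the kernel, since
reducibility of $M(\Pi)\otimes M(f)$ turns out to be enough. The real
work is to show that $r\neq 0$ for a {\it prescribed} $f$. The global
part of this is a Fourier expansion, which involves no $L$-value. At
the real place we replace the evaluation of a zeta integral by an
argument with the Casimir operator and Maass forms.

We should say what is not proved. We do not show that our Hodge class
is algebraic. Nor does the method reach the symmetric cube lifts of
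[RS], Theorem A, or the range $k>w+1$. We return to these points in
the last Section.

\vskip 0.2in

\section{Why Theorem C implies Theorems A and B}

\bigskip

We begin by recording what we use about the motives $M(\Pi)$.

If $Y/\Q$ is smooth, the part of lowest weight of $H^i(Y)$ is the
realization of a motive, functorially in $Y$ ([An], [Ara]). The
cohomology of $X_g$ with coefficients in $V_{a_1,\dots,a_g}$ is cut
out from that of a power of the universal abelian scheme by algebraic
correspondences. Equivariant maps between such local systems are also
given by algebraic correspondences ([Anc]). Hence the Hecke operators
and the map (0.2) induce morphisms of motives on the parts of lowest
weight.

Let $\Pi'$ be a cuspidal representation of GSp$(4,\A)$ which is not
CAP, and suppose that $\Pi'_\infty$ is in the discrete series and has
cohomology with coefficients in $V'$. We need two facts.

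\smallskip

\noindent(1.1) \, There is a semisimple representation
$\rho_{\Pi'}:\G_\Q\to{\rm GSp}(4,\overline\Q_\ell)$ whose Frobenius
classes are given, at almost all $p$, by the suitably normalized
Satake parameters of $\Pi'$. Its multiplier is the $(1-w-k)$-th power
of the cyclotomic character, up to a character of finite order. (See
[Ta], [Lau], [We2], and [BC] for the sign.)

\smallskip

\noindent(1.2) \, Suppose $\rho_{\Pi'}$ is irreducible. Then exactly
one cuspidal representation nearly equivalent to $\Pi'$ is generic at
every place. Moreover, the finite part of $\Pi'$ occurs with
multiplicity one with each of the two members of the archimedean
$L$-packet. (See [GT], which rests on [Art]; the weighted fundamental
lemma assumed there is the subject of [HD].)

\smallskip

In the situation of (1.2), the $\Pi'$-isotypic part of
$H^3(X_2,V')\otimes L$ is a pure direct summand, cut out by Hecke
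operators. It is a multiple of a motive $M(\Pi')$ of rank $4$, which
has $\rho_{\Pi'}$ as its $\ell$-adic realization. The Hodge
filtration of $M(\Pi')$ jumps at
$$
0,\quad k-1,\quad w,\quad w+k-1.\leqno(1.3)
$$

Let $\theta$ be the non-trivial automorphism of $K$, and put
$\xi=\chi/\chi^\theta$, a unitary character of infinite order. As $f$
has no CM, the Zariski closure of $\rho_{f,\lambda}(\G_K)$ contains
SL$(2)$ ([Ri]). By Mackey's criterion and a comparison of
determinants,
$$
{\rm sym}^i(\rho_{f,\lambda})\otimes\Ind\chi_\lambda\ \text{ is
absolutely irreducible for all } i\geq 0.\leqno(1.4)
$$

\medskip

Now let $E$ be as in Theorem A, and let $f$ be its newform of weight
$2$ ([BCDT]). Then $M(f)\simeq h^1(E)\otimes L$, by the modular
parametrization. The form $F$ belongs to the holomorphic companion of
$\Pi$, so $M(F)=M(\Pi)$. Theorem A is therefore the case $k=2$ of
parts (b) and (c) of Theorem C.

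We turn to Theorem B. The space $(\Ind M(\chi))_B$ is the sum of two
$L$-lines, which after applying $\otimes_L\C$ have types $(w,0)$ and
$(0,w)$. So the line defined by $F$ is spanned by $\omega_E\otimes
b$, where $\omega_E$ is a holomorphic differential on $E$ and $b$ is
$L$-rational. This gives (a), since $z_E$ is transcendental by
Schneider's theorem.

Let $A$ be an elliptic curve with CM by $K$. Over $\overline\Q$, the
motive $M(\chi)$ is a summand of $h^1(A)^{\otimes w}\otimes L$. By
Theorem A, the Mumford--Tate group of $M(F)$ and its connected
$\ell$-adic monodromy group are then the images, in one and the same
rational representation, of the corresponding groups for $E\times A$.
For $E\times A$ both groups are ${\rm GL}(2)\times_{{\mathbb
G}_m}{\rm Res}_{K/\Q}{\mathbb G}_m$, by [Se] and the theory of
complex multiplication. This gives (b).

It also shows that the derived Lie algebra of the Mumford--Tate group
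of $M(F)$ is, as a rational Hodge structure, the space of trace zero
endomorphisms of $H^1(E(\C),\Q)$. An isomorphism between two such Lie
algebras is conjugation by an element of GL$(2,\Q)$. If it respects
the Hodge structures, this element is an isomorphism between the two
Hodge structures $H^1$, hence a quasi-isogeny. This gives (c).

\qed

\vskip 0.2in

\section{A residual representation of Sp$(6)$}

\bigskip

Let $W=W_1\oplus W_2\oplus W_3$ be a sum of three symplectic planes
over $\Q$, and fix $0\neq e_i\in W_i$. Put
$$
G={\rm Sp}(W),\quad H_1={\rm Sp}(W_1\oplus W_2),\quad H_2={\rm
Sp}(W_3),\quad H=H_1\times H_2.
$$
Write $[G]=G(\Q)\backslash G(\A)$, and likewise for other groups. Fix
a non-trivial character $\psi$ of $\Q\backslash\A$.

Let $U$ be the unipotent radical of the stabilizer of the line $\Q
e_1$ in $G$. It is a Heisenberg group, normalized by $G'={\rm
Sp}(W_2\oplus W_3)$. Its quotient by the center is $W_2\oplus W_3$,
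and we write $u\mapsto\bar u$ for the projection. For an automorphic
form $\varphi$ on $G(\A)$ and $y\in W_2\oplus W_3$, put
$$
\varphi_y(g)=\int_{[U]}\varphi(ug)\,\psi(-\langle y,\bar
u\rangle)\,du.
$$
Then $\varphi_{\gamma y}(\gamma g)=\varphi_y(g)$ for $\gamma\in
G'(\Q)$. Let $u_x(t)$ be the transvection $v\mapsto v+t\langle
x,v\rangle x$. Put $u_i=u_{e_i}$, and let $U_i$ be its image. For
$a,b\in\Q$, define
$$
c_{a,b}(\varphi)=\int_{(\Q\backslash\A)^2}\varphi_{e_2+e_3}\big(u_2(s)u_3(t)\big)\,\psi(-as-bt)\,ds\,dt.
$$
For a form $h$ on $H_2(\A)$, put
$h_b=\int_{\Q\backslash\A}h(u_3(t))\psi(-bt)\,dt$.

At the real place we take a maximal compact subgroup ${\rm U}(3)$ of
$G(\R)$ which meets $H(\R)$ in ${\rm U}(2)\times{\rm U}(1)$. Weights
are written as triples, in the basis
$\epsilon_1,\epsilon_2,\epsilon_3$. Let $D_l^+$ be the discrete
series of SL$(2,\R)$ of lowest weight $l$, and $D_l^-$ its dual. Let
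$\mathfrak q=\mathfrak l+\mathfrak u$ be the parabolic subalgebra of
$\mathfrak g={\rm Lie}(G)_\C$ defined by the vector $(1,1,-1)$. Its
Levi subgroup is ${\rm U}(2,1)$, and the non-compact roots in
$\mathfrak u$ are
$$
2\epsilon_1,\quad \epsilon_1+\epsilon_2,\quad 2\epsilon_2,\quad
-2\epsilon_3.\leqno(2.1)
$$
Let $A_{\mathfrak q}$ be the unitary representation which Vogan and
Zuckerman ([VZ]) attach to $\mathfrak q$ and the character
$(w-2)(1,1,-1)$. It has infinitesimal character $(w+1,w,w-1)$. It has
cohomology in degree $4$ with coefficients in $V$, carried by its
lowest ${\rm U}(3)$-type
$$
\mu=(w+1,\,w+1,\,-w).
$$
By (2.1) and the generalized Blattner formula ([VZ], Section 6), its
${\rm U}(3)$-types are
$$
\mu+(2i_1,\,2i_2,\,-2i_3),\qquad i_1\geq i_2\geq0,\quad
i_3\geq0,\leqno(2.2)
$$
each with multiplicity one. (All these weights are dominant, so there
is no cancellation in that formula.)

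For $\alpha\in\C^\ast$, let $I_p(\alpha)$ be the representation of
$G(\Q_p)$ obtained by normalized induction from the character
$\alpha^{v_p(\det)}$ of the Siegel parabolic. For $p=\mathfrak
p\mathfrak p^\theta$ split in $K$ and prime to the conductor of
$\chi$, put $\alpha_p=\xi(\mathfrak p)$, so that $|\alpha_p|=1$.

\medskip

\noindent{\bf Proposition 2.3} \, \it There is an irreducible space
$\kappa$ of automorphic forms on $G(\A)$ such that
\begin{enumerate}
\item[(a)] $c_{a,a}\neq0$ on $\kappa$, for some $a\in\Q^\ast$ for
which the $D_l^+$ are generic with respect to
$t\mapsto\psi_\infty(at)$;
\item[(b)] $\kappa_p$ embeds in $I_p(\alpha_p)$ for almost all split
$p$; \, and
\item[(c)] $\kappa_\infty\simeq A_{\mathfrak q}$.
\end{enumerate}\rm

\medskip

{\it Proof}. \, Let $\tau$ be the cuspidal representation of
GL$(2,\A)$ automorphically induced from $\xi$. It is selfdual, and
its central character is the quadratic character $\delta$ of $K/\Q$.
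Let $\sigma$ be a cuspidal constituent of the restriction to
SL$(2,\A)$ of the automorphic induction of $\chi$, chosen so that
$\sigma_\infty=D_{w+1}^+$. The adjoint transfer of $\sigma$ to
GL$(3)$ is $\tau\boxplus\delta$. Both $\tau$ and $\sigma$ are
tempered everywhere.

Let $P\subset G$ be the stabilizer of $\langle e_1,e_2\rangle$, with
Levi subgroup GL$(2)\times H_2$. Form the Eisenstein series attached
to $\tau|\det|^s\otimes\sigma$. Outside a finite set $S$ of places,
the intertwining operator in their constant term contributes the
factor
$$
\frac{L^S(s,\tau\times\tau)\,L^S(s,\tau\otimes\delta)\,L^S(2s,\delta)}
{L^S(s+1,\tau\times\tau)\,L^S(s+1,\tau\otimes\delta)\,L^S(2s+1,\delta)},
$$
which has a simple pole at $s=1$. The local operators at $v\in S$
converge at $s=1$, and their images are the Langlands quotients. So
the residues at $s=1$ form an irreducible representation $\kappa$
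([MW]), with $\kappa_v$ the Langlands quotient attached to
$\tau_v|\det|\otimes\sigma_v$. The constant term of $\kappa$ along
$P$ is non-zero and lies in the representation induced from
$\tau|\det|^{-1}\otimes\sigma$.

(a) Choose $a\neq 0$ such that $h\mapsto h_a$ is non-zero on
$\sigma$. Then $D^+_{w+1}$, and so every $D_l^+$, is generic for
$\psi_\infty(at)$. Take the constant term along $P$, followed by a
Whittaker coefficient on GL$(2)\times H_2$. This is a non-zero
Fourier coefficient of $\kappa$ along a maximal unipotent subgroup.
Its character is $\psi(\langle e_2,\bar u\rangle)$ on $U$, and is
$\psi(ax_3^2t)$ on $u_x(t)$ when $x=x_2e_2+x_3e_3$.

These transvections generate an abelian group $U'$, and $UU'$ is
normal in the maximal unipotent subgroup. So the corresponding
coefficient along $UU'$ is non-zero. Conjugate it by an element
$\gamma\in G'(\Q)$ with $\gamma e_2=e_2+e_3$ and $\gamma e_3=e_3$.
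The new character is $\psi(\langle e_2+e_3,\bar u\rangle)$ on $U$,
and is $\psi(at)$ on both $u_2(t)$ and $u_3(t)$. As $UU_2U_3$ is
normal in $UU'$, we get $c_{a,a}\neq0$.

(b) At almost all split $p$, the Satake parameter of $\kappa_p$ is
$(\alpha_pp^{-1},\alpha_p^{-1}p^{-1},\alpha_p)$. This is Weyl
conjugate to $(\alpha_pp^{-1},\alpha_p,\alpha_pp)$, which is the
parameter of $I_p(\alpha_p)$. The latter representation is unitary,
so its spherical constituent is a direct summand.

(c) We use the Langlands data of $A_{\mathfrak q}$, given in [VZ],
Theorem 6.16. The maximal split torus of ${\rm U}(2,1)$ has
centralizer GL$(2,\R)\times{\rm SL}(2,\R)$ in $G(\R)$. On this torus,
half the sum of the positive roots of ${\rm U}(2,1)$ is $|\det|$. So
$A_{\mathfrak q}$ is the Langlands quotient attached to
$D|\det|\otimes D'$, for unitary discrete series $D$ and $D'$. The
infinitesimal character forces $D=\tau_\infty$ and
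$D'=D_{w+1}^{\pm}$. By Frobenius reciprocity, $D'$ has a weight in
common with the restriction of $\mu$ to ${\rm U}(1)$. The weights of
that restriction lie between $-w$ and $w+1$, so
$D'=D_{w+1}^+=\sigma_\infty$.

\qed

\vskip 0.2in

\section{Transfer to GSp$(4)$ via Sp$(6)$}

\bigskip

For $\varphi\in\kappa$ and a cusp form $h$ on $H_2(\A)$, put
$$
\Theta(\varphi,h)(g)=\int_{[H_2]}\varphi(gx)\,\overline{h(x)}\,dx,\qquad
g\in H_1(\A).
$$
This is a function of moderate growth on $[H_1]$. We fix $a$ as in
Proposition 2.3.

\medskip

\noindent{\bf Lemma 3.1} \, \it Let $\pi$ be any cuspidal
representation of $H_2(\A)$ on which $h\mapsto h_a$ is non-zero. Then
some $\Theta(\varphi,h)$, with $\varphi\in\kappa$ and $h\in\pi$, has
a non-zero Whittaker coefficient. \rm

\medskip

{\it Proof}. \, The group $(U\cap H_1)U_2$ is a maximal unipotent
subgroup of $H_1$, and $uu_2(s)\mapsto\psi(\langle e_2,\bar
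u\rangle+as)$ is a generic character of it. Expanding $\varphi$ along
$U/(U\cap H_1)=W_3$, we find that the corresponding coefficient of
$\Theta(\varphi,h)$ is
$$
\int_{[H_2]}\int_{\Q\backslash\A}\ \sum_{v\in
W_3}\varphi_{e_2+v}\big(u_2(s)x\big)\,\psi(-as)\,\overline{h(x)}\,ds\,dx.\leqno(3.2)
$$
Suppose that this always vanishes. By continuity it then vanishes for
all smooth vectors $\varphi$ and $h$.

Right translation of $\varphi$ by an element $u\in U(\A)$ with $\bar
u\in W_3(\A)$ multiplies the $v$-th term by $\psi(\langle
x^{-1}v,\bar u\rangle)$. Averaging such translates against a Schwartz
function, we may therefore multiply the $v$-th term by
$\Phi(x^{-1}v)$, for any Schwartz--Bruhat function $\Phi$ on
$W_3(\A)$. The resulting expression converges absolutely, since
$\varphi$ has moderate growth and $h$ is rapidly decreasing. Take
$\Phi(0)=0$. The non-zero vectors of $W_3$ form one orbit under
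$H_2(\Q)$, so unfolding gives
$$
\int_{U_3(\A)\backslash H_2(\A)}\Phi(x^{-1}e_3)\,J(x)\,dx=0,
$$
where
$$
J(x)=\int_{(\Q\backslash\A)^2}\varphi_{e_2+e_3}\big(u_2(s)u_3(t)x\big)\,\psi(-as)\,\overline{h(u_3(t)x)}\,ds\,dt.
$$
The map $x\mapsto x^{-1}e_3$ is a continuous injection of
$U_3(\A)\backslash H_2(\A)$ into $W_3(\A)-\{0\}$. The image of the
measure $J(x)dx$ is a locally finite measure which kills all our
$\Phi$, so it is zero. Hence the continuous function $J$ vanishes.

In particular $J(1)=\sum_bc_{a,b}(\varphi)\overline{h_b}=0$.
Replacing $h$ by its right translates under $U_3(\A)$, we see that
each term of this sum vanishes. So $c_{a,a}=0$ on $\kappa$, which
contradicts Proposition 2.3(a).

\qed

\medskip

Let $\mathcal Z_i$ be the center of the enveloping algebra of $H_i$,
and let $\mathcal H_{i,p}$ be the spherical Hecke algebra of
$H_i(\Q_p)$. Let $\vartheta_\infty:\mathcal Z_1\to\mathcal Z_2$ be
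dual to the map $\nu\mapsto(w,\nu)$ on infinitesimal characters. Let
$\vartheta_p:\mathcal H_{1,p}\to\mathcal H_{2,p}$ be dual to the map
$\beta\mapsto(\alpha_p,\beta)$ on Satake parameters. The second half
of the next Lemma is essentially the computation of [Ik], Section 3.

\medskip

\noindent{\bf Lemma 3.3} \, \it For $T\in\mathcal Z_1$, the element
$T-\vartheta_\infty(T)$ annihilates $\kappa_\infty$. For almost all
split $p$ and all $T\in\mathcal H_{1,p}$, the element
$T-\vartheta_p(T)$ annihilates the $H(\Z_p)$-fixed vectors of
$\kappa_p$. \rm

\medskip

{\it Proof}. \, The module $A_{\mathfrak q}$ is obtained by a derived
Zuckerman functor from an irreducible generalized Verma module of
scalar type. So it is killed by the annihilator of that module ([Wa],
Section 6.3). This ideal is invariant under $G(\C)$, and $\mathfrak
q$ is conjugate under $G(\C)$ to the Siegel parabolic. Hence the
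ideal is also the annihilator of the holomorphic discrete series of
$G(\R)$ of scalar weight $w+2$.

The restriction of the latter to $H(\R)$ is the direct sum of the
holomorphic discrete series with lowest types $(w+2+i,\,w+2;\,w+2+i)$,
for $i\geq0$. Their infinitesimal characters are
$(w+1+i,\,w;\,w+1+i)$, and $T-\vartheta_\infty(T)$ kills each of
them. This proves the first assertion.

The group $H(\Q_p)$ has an open dense orbit on the set of
Lagrangians. It contains the sum of $\Q_pe_1$ and the graph of an
anti-isometry $W_2\to W_3$. Let $Q\subset H_1$ be the stabilizer of
$\Q_pe_1$, with Levi subgroup GL$(1)\times{\rm SL}(2)$. Restricting
functions to the open orbit gives an $H(\Q_p)$-equivariant injection
$$
I_p(\alpha_p)\,\hookrightarrow\,{\rm
Ind}_{Q}^{H_1}\big(\alpha_p^{v_p}\otimes C^\infty({\rm
SL}(2,\Q_p))\big).
$$
Here the Levi factor SL$(2)$ and $H_2$ act on functions by
translation from opposite sides. The induction is normalized, because
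on GL$(1)$ the square roots of the two modulus characters are both
$|\cdot|^2$. An $H(\Z_p)$-fixed vector on the right is determined by
its value at $1$, which is a bi-invariant function on SL$(2,\Q_p)$.
On this function $T$ and $\vartheta_p(T)$ act as convolution by
$\vartheta_p(T)$, from opposite sides. These agree, since the
spherical Hecke algebra is commutative. Now apply Proposition 2.3(b).

\qed

\medskip

Let $\pi$ be an irreducible constituent of the restriction to
$H_2(\A)$ of the automorphic representation of $f$, chosen so that
$h\mapsto h_a$ is non-zero on $\pi$. By the choice of $a$ we have
$\pi_\infty=D_k^+$. Let $\Theta(\pi)$ be the span of the
$\Theta(\varphi,h)$ with $h\in\pi$.

\medskip

\noindent{\bf Proposition 3.4} \, \it The representation $\Pi$ of
{\rm (0.3)} exists. The space $\Theta(\pi)$ consists of cusp forms,
and it has a non-zero projection on an irreducible summand $\Pi^0$ of
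the space of restrictions to $H_1(\A)$ of the forms in $\Pi$.
Moreover, $\Pi^0_\infty$ is a generic discrete series representation
with infinitesimal character $(w,k-1)$. \rm

\medskip

{\it Proof}. \, Let $\beta_p$ be the ratio of the two Frobenius
eigenvalues of $f$ at $p$. By Deligne's theorem, $|\beta_p|=1$. By
Lemma 3.3, every element of $\Theta(\pi)$ is an automorphic form with
infinitesimal character $(w,k-1)$. At almost all split $p$ it is a
Hecke eigenform with parameter $(\alpha_p,\beta_p)$.

Suppose that such a form has a non-zero constant term along a maximal
parabolic, and fix one such $p$. The translates of the normalized
constant term by the central GL$(1,\A)$ of the Levi subgroup span a
finite dimensional space. This space contains an eigenvector, with an
idele class character $\eta$ as eigenvalue. Write $|\eta|=|\cdot|^s$.
The infinitesimal character shows that $s$ is one of
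$$
\pm w,\qquad \pm(k-1),\qquad \pm w\pm(k-1),
$$
so $s\neq0$. The Hecke eigenvalues show that $\eta_p(p)$ is a
monomial in $\alpha_p^{\pm1}$ and $\beta_p^{\pm1}$, so $s=0$. This
contradiction proves cuspidality.

By Lemma 3.1, $\Theta(\pi)$ has a globally generic irreducible
summand. The cusp forms on Sp$(4,\A)$ are spanned by restrictions of
cusp forms on GSp$(4,\A)$ ([HS], Chapter 4). So there are a cuspidal
representation $\Pi'$ of GSp$(4,\A)$ and an irreducible summand
$\Pi^0$ of its restriction which is not orthogonal, and hence is
isomorphic, to this generic summand. In particular $\Pi'$ is generic
at every place, and it is not CAP.

The representation $\Pi^0_\infty$ is unitary, and it has the
infinitesimal character of $V'$. By [SR] it is one of the modules of
[VZ]. Being generic, it has maximal Gelfand--Kirillov dimension
([V]), so it is in the discrete series. After twisting $\Pi'$ by a
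power of the norm, we may therefore apply (1.1).

Put $\rho=\rho_{f,\lambda}\otimes\Ind\chi_\lambda$. It takes values
in GSp$(4)$, being the tensor product of a symplectic and an
orthogonal similitude representation. Its image in ${\rm
PGSp}(4)={\rm SO}(5)$ restricts on $\G_K$ to
$$
{\rm Ad}(\rho_{f,\lambda})\oplus\xi_\lambda\oplus\xi_\lambda^{-1}.
$$
So the $5$-dimensional representations attached to $\rho$ and
$\rho_{\Pi'}$ have the same Frobenius eigenvalues
$1,\alpha_p^{\pm1},\beta_p^{\pm1}$ at almost all split $p$. By the
Tchebotarev density theorem they are isomorphic on $\G_K$. They are
then conjugate under ${\rm O}(5)={\rm SO}(5)\times\{\pm1\}$, and it
follows that
$$
\rho_{\Pi'}|_{\G_K}\,\simeq\,\rho_{f,\lambda}\otimes(\chi_\lambda\nu\oplus\chi_\lambda^\theta\nu)
$$
for a character $\nu$ of $\G_K$.

The left side is $\theta$-invariant, and $\rho_{f,\lambda}|_{\G_K}$
has no non-trivial self-twist. So $\theta$ permutes the two
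characters $\chi_\lambda\nu$ and $\chi_\lambda^\theta\nu$. It cannot
fix both, since $\xi^\theta=\xi^{-1}\neq\xi$. Hence it exchanges
them, which means that $\nu^\theta=\nu$. Thus $\nu$ extends to
$\G_\Q$, and $\rho_{\Pi'}\simeq\rho\otimes\nu$ by Frobenius
reciprocity and (1.4). Comparing determinants, we see that $\nu$ has
finite order. The twist of $\Pi'$ by a suitable Dirichlet character
is then the representation $\Pi$, which is unique by (1.2). Twisting
does not change the restrictions to Sp$(4,\A)$.

\qed

\vskip 0.2in

\section{Proof of the first part of Theorem C}

\bigskip

Proposition 3.4 says that some vector of $\kappa$ pairs non-trivially
with $\Pi^0\otimes\pi$. We have to show that this happens for the
particular archimedean vector which carries the cohomology.

The ${\rm U}(3)$-type $\mu$ is a twist of a symmetric power of the
dual of the standard representation, so its weights have multiplicity
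one. Let $v_0$ be a non-zero vector in it of weight
$$
\mu_H=(w+1,\,1-k,\,k).
$$

Compose $\Theta$ with the projection on $\Pi^0$. Fixing suitable
vectors in the finite parts of $\kappa$ and $\pi$, and a linear form
on the finite part of $\Pi^0$, we get a non-zero map
$\kappa_\infty\otimes\overline{D_k^+}\to\Pi^0_\infty$. It is
equivariant for the Lie algebra of $H_1$ and invariant under that of
$H_2$. The module $D_k^+$ is generated by its lowest weight vector,
so evaluation on that vector gives a non-zero map
$$
t:\,\kappa_\infty\,\longrightarrow\,\Pi^0_\infty.
$$
This map is surjective, and it kills all vectors whose ${\rm
U}(1)$-weight is not $k$. If $\Omega$ is the Casimir operator of
$H_2$, then $t\circ\Omega$ is a scalar multiple of $t$.

\medskip

\noindent{\bf Lemma 4.1} \, \it The lowest ${\rm U}(2)$-type of
$\Pi^0_\infty$ is $(w+1,1-k)$, and $t(v_0)$ is a non-zero highest
weight vector in it. \rm

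\medskip

{\it Proof}. \, The two generic discrete series with infinitesimal
character $(w,k-1)$ have lowest types $(w+1,1-k)$ and $(k-1,-w-1)$. A
${\rm U}(2)$-type $(b_1,b_2)$ occurs in a ${\rm U}(3)$-type
$(a_1,a_2,a_3)$ iff
$$
a_1\geq b_1\geq a_2\geq b_2\geq a_3.
$$
It then occurs once, with ${\rm U}(1)$-weight $\sum a_i-\sum b_i$. By
(2.2), every ${\rm U}(2)$-type of $\kappa_\infty$ has $b_1\geq w+1$.
This proves the first assertion.

Let $\mathcal E\subset\kappa_\infty$ be the space of ${\rm
U}(2)$-highest vectors of weight $\mu_H$. Then $t(\mathcal E)\neq0$.
The branching rule shows that a type (2.2) meets $\mathcal E$ iff
$i_2=0$ and $i_1=i_3$. So $\mathcal E$ has a basis
$v_0,v_1,v_2,\dots$, with $v_i$ in the type $\mu+(2i,0,-2i)$.

The operator $\Omega$ preserves $\mathcal E$. It has degree two, and
an element of $\mathfrak g$ moves the highest weight of a ${\rm
U}(3)$-type by at most one non-compact root. Hence
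$$
\Omega v_i\,\in\,d_iv_{i+1}+\langle v_0,\dots,v_i\rangle
$$
for certain scalars $d_i$. We {\it claim} that no $d_i$ is zero.
Granting this, we have $\mathcal E=\C[\Omega]v_0$. Then $t(\mathcal
E)=\C\, t(v_0)$, and the Lemma follows.

Suppose that $d_i=0$. Then $\Omega$ preserves $\langle
v_0,\dots,v_i\rangle$, so it has an eigenvector $v\in\kappa_\infty$.
Normalize $\Omega$ to act by $\nu^2$ in infinitesimal character
$\nu$, and let $\nu_0^2$ be its eigenvalue on $v$. Write $\mathfrak
h_2={\rm Lie}(H_2)_\C$. As $\kappa_\infty$ is irreducible, it is a
quotient of $\mathcal U(\mathfrak g)\otimes\mathcal U(\mathfrak
h_2)v$ as an $\mathfrak h_2$-module, where $\mathfrak h_2$ acts on
the enveloping algebra $\mathcal U(\mathfrak g)$ by the locally
finite adjoint action. By Kostant's theorem ([Ko], Theorem 5.1),
$\Omega$ is then locally finite on $\kappa_\infty$, with all
eigenvalues of the form $(\nu_0+l)^2$, $l\in\Z$.

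Now take any Maass cusp form for SL$(2,\Z)$ which is a Hecke
eigenform, with infinitesimal character $\nu\in\sqrt{-1}\,\R$. Its
restriction to $H_2(\A)$ has a constituent to which Lemma 3.1
applies. That constituent admits a non-zero $\mathfrak
h_2$-invariant pairing with $\kappa_\infty$, so $\nu\in\pm\nu_0+\Z$.
This leaves at most two possibilities for $\nu$, whereas infinitely
many occur, by Selberg. The claim is proved.

\qed

\medskip

Write $\mathfrak g=\mathfrak k\oplus\mathfrak s$ for the Cartan
decomposition, and $\mathfrak s_H$ for the part of $\mathfrak s$ in
${\rm Lie}(H)_\C$. We identify $V$ with its dual, as a representation
of $G$. The type $\mu$ occurs once in $\Lambda^4\mathfrak s\otimes
V_\C$. The orthogonal projection
$$
\omega:\,\Lambda^4\mathfrak s\otimes
V_\C\,\longrightarrow\,\mu\,\subset\,\kappa_\infty
$$
is a relative Lie algebra cocycle ([VZ]; [BW], II.3.1).

Order the roots of $H$ so that the non-compact positive ones are
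$$
2\epsilon_1,\quad\epsilon_1+\epsilon_2,\quad-2\epsilon_2,\quad2\epsilon_3.
$$
This is the order attached to the discrete series
$\Pi^0_\infty\otimes D_k^+$. Let $z_1\in\Lambda^4\mathfrak s_H$ be
the exterior product of the four root vectors.

\medskip

\noindent{\bf Lemma 4.2} \, \it There is an $H$-highest vector
$z_2\in V_\C$ which generates a copy of $(V'\boxtimes V'')_\C$, such
that $\omega(z_1\otimes z_2)$ is a non-zero multiple of $v_0$. \rm

\medskip

{\it Proof}. \, Put $m=w-2$ and $j=k-2$, so that $0\leq j\leq m$. Let
$x_i,y_i$ be an orthonormal symplectic basis of $W_\C$, of weights
$\epsilon_i,-\epsilon_i$. Then $\mathfrak s={\rm sym}^2\langle
x_i\rangle\oplus{\rm sym}^2\langle y_i\rangle$. The space $V_\C$ is
the submodule of $(\Lambda^3W_\C)^{\otimes m}$ generated by
$(x_1\wedge x_2\wedge y_3)^{\otimes m}$. The highest weight vector of
$\mu$ is
$$
v_\mu=(x_1^2\wedge x_1x_2\wedge x_2^2\wedge y_3^2)\otimes(x_1\wedge
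x_2\wedge y_3)^{\otimes m}.
$$
We have $z_1=x_1^2\wedge x_1x_2\wedge x_3^2\wedge y_2^2$. Let $z_2$
be the orthogonal projection on $V_\C$ of
$$
(x_1\wedge x_3\wedge y_2)^{\otimes j}\otimes(x_1\wedge x_3\wedge
y_3)^{\otimes(m-j)}.
$$
Each factor here is killed by the positive root vectors of $H$, and
the projection is $G$-equivariant. So $z_2$, if non-zero, is an
$H$-highest vector of weight $(m,-j,j)$, and it generates a copy of
$(V'\boxtimes V'')_\C$. The weight of $z_1\otimes z_2$ is $\mu_H$.

It remains to see that $z_1\otimes z_2$ is not orthogonal to $\mu$.
Apply to $v_\mu$ the rotation in ${\rm SO}(3)\subset{\rm U}(3)$ given
by
$$
x_2\mapsto cx_2+sx_3,\qquad x_3\mapsto-sx_2+cx_3,
$$
which acts in the same way on the $y_i$. The inner product of the
result with $z_1\otimes z_2$ is a non-zero constant times
$$
(cs^4)\cdot(-s^2)^j\cdot(sc)^{m-j},
$$
and this is not identically zero.

\qed

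\medskip

We can now prove that $r\neq0$. Together with the finite vector of
$\kappa$ fixed above, $\omega$ defines a closed $V$-valued $4$-form
of moderate growth on the identity component of $X_3(\C)$, for $n$
sufficiently divisible. Extend it by zero to the other components.
Let $\omega_H$ be its restriction to $X_2\times X_1$, followed by the
map of coefficients dual to the inclusion found in Lemma 4.2.

Put $z=z_1\otimes z_2$, and let $\varphi\in\kappa$ be the automorphic
form corresponding to $\omega(z)$. By Lemmas 4.1 and 4.2, there are
$F^0\in\Pi^0$ and $h\in\pi$ with
$$
\int_{[H_1]\times[H_2]}\varphi(gx)\,\overline{F^0(g)\,h(x)}\,dg\,dx\,\neq\,0,\leqno(4.3)
$$
such that $F^0\otimes h$ is, at infinity, a highest weight vector of
the lowest type $\mu_H$ of $\Pi^0_\infty\otimes D_k^+$. This type
occurs exactly once in $\Lambda^4\mathfrak s_H\otimes(V'\boxtimes
V'')_\C$, with highest weight vector $z$ ([BW], II.5). So there is a
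cuspidal harmonic $4$-form $\omega'$ which sends $z$ to $F^0\otimes
h$. Increasing $n$ if necessary, we extend $\omega'$ to a harmonic
form on all of $X_2\times X_1$ which belongs to $\Pi$ and to the
representation of $f$. By Schur orthogonality, the Petersson product
$(\omega_H,\omega')$ is a non-zero multiple of (4.3).

The form $\ast\overline{\omega'}$ is closed and rapidly decreasing,
so it defines a class with compact support. The Petersson product is
the Poincar\'e pairing of this class with the class of $\omega_H$
([Bo], Section 5). Hence the class of $\omega_H$ has a non-zero
component in the part of $H^3(X_2,V')\otimes H^1(X_1,V'')$ which
belongs to $\Pi$ and $f$. That part is a multiple of $M(\Pi)_B\otimes
M(f)_B$. Finally, our map of coefficients is a complex linear
combination of rational equivariant maps, and one of these must give
a non-zero $r$.

\medskip

Next we show that $r$ is not surjective. By [FC], Chapter VI, Theorem
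5.5, the Hodge filtration of $H^i(X_3,V_{a_1,a_2,a_3})$ can jump only
at the numbers
$$
\sum_{l\in I}(a_l+4-l),\qquad\text{where }I\subset\{1,2,3\}\text{ and
}\sum_{l\in I}(4-l)\leq i.
$$
For $H^4(X_3,V)$ these numbers are
$$
0,\quad w-1,\quad w,\quad w+1,\quad 2w-1,\quad 2w.\leqno(4.4)
$$
By (1.3), the filtration of $M(\Pi)\otimes M(f)(k-w)$ jumps at $w-k$
and at $2w+k-2$. If $r$ were surjective, both of these would be in
the list (4.4). The second forces $k=2$, and then the first forces
$w=2$.

In this remaining case $V$ is trivial, and surjectivity would give
$F^4H^4(X_3,\C)\neq0$. So $X_3$ would carry a non-zero holomorphic
$4$-form. But by a theorem of Weissauer ([We1], Section 7), non-zero
holomorphic forms on $X_3$ exist only in degrees $0,3,5$ and $6$,
whatever the level. This completes the proof of part (a).

\qed

\vskip 0.2in

\section{Proof of the last two parts of Theorem C}

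\bigskip

The target of $r$ is pure, of the lowest weight that can occur in the
source. By strictness, the image of $r$ is therefore the image of the
part of lowest weight. As noted in Section 1, it is then a submotive.
So part (a) shows that $M(\Pi)\otimes M(f)$ is not simple. Since
$M(f)^\vee$ is the tensor product of $M(f)$ with a motive of rank
one, $M(\Pi)\otimes M(f)^\vee$ is not simple either. By
semisimplicity it is the direct sum of two non-zero motives.

For every $\lambda$, its realization is
$$
\Ind\chi_\lambda\ \oplus\ \big({\rm
Ad}(\rho_{f,\lambda})\otimes\Ind\chi_\lambda\big).
$$
By (1.4) the two terms are absolutely irreducible, of dimensions $2$
and $6$. Hence $M(\Pi)\otimes M(f)^\vee$ has a unique submotive $N$
of rank $2$, and $N_\lambda\simeq\Ind\chi_\lambda$ for every
$\lambda$. The inclusion of $N$ gives by adjunction a non-zero
morphism
$$
M(f)\otimes N\,\longrightarrow\,M(\Pi).
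$$
Both sides have irreducible $\lambda$-adic realizations, so this is
an isomorphism. Part (b) is proved.

\medskip

For part (c) we first split $N$ over $K$. Take $n$ divisible by the
discriminant of $K$. The character $\delta$ of the similitude factor
is a locally constant function on $X_2(\C)$. It spans a copy of the
Artin motive $\delta$ in $H^0(X_2)$, and cup product with it gives
$M(\Pi)\otimes\delta\simeq M(\Pi\otimes\delta)$. By (0.3) and the
uniqueness in (1.2), we have $\Pi\otimes\delta\simeq\Pi$. The
uniqueness of $N$ now shows that $N\otimes\delta\simeq N$.

This isomorphism is an automorphism of $N$ over $K$ which
anticommutes with complex conjugation. So it is not a scalar, while
its square is defined over $\Q$ and is a scalar. After enlarging $L$,
we get a decomposition
$$
N_K=N^+\oplus N^-
$$
into motives of rank one. For each $\lambda$, the character
$N^+_\lambda$ is either $\chi_\lambda$ or $\chi_\lambda^\theta$.
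Choose the signs so that it is $\chi_\lambda$ for one $\lambda$.

The de Rham realization of $N^+$ is free of rank one over $K\otimes
L$. Its Hodge filtration assigns an integer to each pair of
embeddings of $K$ and $L$. These integers determine the Hodge
structure on $N^+_B$. By the de Rham comparison theorem ([Fa]), which
respects motivated cycles, they are also the Hodge--Tate weights of
every $N^+_\lambda$. The same holds for $M(\chi)$. Looking at the
chosen $\lambda$, we see that $N^+$ and $M(\chi)$ have the same
integers. Now $\chi_\lambda$ and $\chi_\lambda^\theta$ have different
Hodge--Tate weights, because $w\neq 0$. So
$N^+_\lambda=\chi_\lambda$ for {\it every} $\lambda$.

Consequently, any $L$-linear isomorphism between the two lines
$N_B^+$ and $M(\chi)_B$ respects the Hodge structures, and it is
$\G_K$-equivariant at every $\lambda$. Complex conjugation $c$ acts
on $N_B$, and $N_B=N_B^+\oplus cN_B^+$. The space $(\Ind M(\chi))_B$
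decomposes in the same way. Extend the isomorphism so that it
commutes with $c$. The extension still respects the Hodge structures.
It is $\G_\Q$-equivariant, because $\G_\Q$ is generated by $\G_K$ and
$c$.

The proof of Theorem C is now complete.

\qed

\vskip 0.2in

\section{Concluding Remarks}

\bigskip

The map (0.2) is induced by an algebraic cycle, namely the graph of
the product map. So the proof exhibits $M(\Pi)$ as the image of the
cohomology of $X_3\times X_1$ (with coefficients) under an algebraic
correspondence. What is still missing for Tate's conjecture is a
cycle which relates the classes of type $(3,1)$ on $X_3$ to a power
of a CM elliptic curve. This problem depends on $\chi$ alone, and the
curve $E$ no longer appears in it. We have not shown that the
isomorphism of Theorem C(c) is motivated.

The inequality $k\leq w$ cannot be avoided with this kernel, since
$V''$ occurs in the restriction of $V$ only in that range. It always
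holds for elliptic curves, once $w\geq2$. For $k=w+1$ the lift is not
cohomological. For $k>w+1$ it is, and we expect parts (b) and (c) of
Theorem C to remain true.

Finally, suppose that $\Pi$ is the symmetric cube lift of $f$ ([RS],
Theorem A). The $\lambda$-adic realization of $M(\Pi)\otimes M(f)$ is
again a sum of two irreducible pieces, now of dimensions $5$ and $3$.
As in Section 5, the essential step would be to produce a morphism of
motives into $M(\Pi)\otimes M(f)$ which is neither zero nor
surjective. We do not know a variety whose cohomology supplies one.

\vskip 0.2in

\section*{\bf Bibliography}

\begin{description}

\item[{[Anc]}] G.~Ancona, \emph{D\'ecomposition de motifs
ab\'eliens}, Manuscripta Math. {\bf 146}, 307--328 (2015).
\item[{[An]}] Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle
des motifs}, Publ. Math. IHES {\bf 83}, 5--49 (1996).
\item[{[Ara]}] D.~Arapura, \emph{An abelian category of motivic
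sheaves}, Adv. Math. {\bf 233}, 135--195 (2013).
\item[{[Art]}] J.~Arthur, {\it The endoscopic classification of
representations}, AMS Colloquium Publ. {\bf 61} (2013).
\item[{[At]}] H.~Atobe, \emph{A theory of Miyawaki liftings: the
Hilbert--Siegel case}, arXiv:1712.03624.
\item[{[BC]}] J.~Bella\"\i che and G.~Chenevier, \emph{The sign of
Galois representations attached to automorphic forms for unitary
groups}, Compositio Math. {\bf 147}, 1337--1352 (2011).
\item[{[Bo]}] A.~Borel, \emph{Stable real cohomology of arithmetic
groups II}, in {\it Manifolds and Lie groups}, Progress in Math. {\bf
14}, 21--55 (1981).
\item[{[BW]}] A.~Borel and N.~Wallach, {\it Continuous cohomology,
discrete subgroups, and representations of reductive groups}, second
edition, AMS (2000).
\item[{[BCDT]}] C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor,
\emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic
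exercises}, J. Amer. Math. Soc. {\bf 14}, 843--939 (2001).
\item[{[Fa]}] G.~Faltings, \emph{Crystalline cohomology and $p$-adic
Galois representations}, in {\it Algebraic analysis, geometry, and
number theory}, 25--80, Johns Hopkins Univ. Press (1989).
\item[{[FC]}] G.~Faltings and C.-L.~Chai, {\it Degeneration of
abelian varieties}, Springer (1990).
\item[{[GT]}] T.~Gee and O.~Ta\"\i bi, \emph{Arthur's multiplicity
formula for ${\rm GSp}_4$ and restriction to ${\rm Sp}_4$}, J. \'Ec.
polytech. Math. {\bf 6}, 469--535 (2019).
\item[{[Gi]}] D.~Ginzburg, \emph{Endoscopic lifting in classical
groups and poles of tensor $L$-functions}, Duke Math. J. {\bf 141},
447--503 (2008).
\item[{[HD]}] C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma
for non-split groups}, arXiv:2611.26750.
\item[{[HS]}] K.~Hiraga and H.~Saito, {\it On $L$-packets for inner
forms of ${\rm SL}_n$}, Mem. Amer. Math. Soc. {\bf 215} (2012).
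\item[{[IP]}] A.~Ichino and K.~Prasanna, \emph{Hodge classes and the
Jacquet--Langlands correspondence}, Forum Math. Pi {\bf 11} (2023).
\item[{[Ik]}] T.~Ikeda, \emph{Pullback of the lifting of elliptic
cusp forms and Miyawaki's conjecture}, Duke Math. J. {\bf 131},
469--497 (2006).
\item[{[Ji]}] D.~Jiang, \emph{Automorphic integral transforms for
classical groups I: endoscopy correspondences}, arXiv:1212.6525.
\item[{[Ko]}] B.~Kostant, \emph{On the tensor product of a finite and
an infinite dimensional representation}, J. Funct. Anal. {\bf 20},
257--285 (1975).
\item[{[Lau]}] G.~Laumon, \emph{Fonctions z\^etas des vari\'et\'es de
Siegel de dimension trois}, Ast\'erisque {\bf 302}, 1--66 (2005).
\item[{[Le]}] F.~Lemma, \emph{Algebraic cycles and residues of degree
eight $L$-functions of ${\rm GSp}(4)\times{\rm GL}(2)$},
arXiv:1706.10073.
\item[{[MW]}] C.~M\oe glin and J.-L.~Waldspurger, {\it Spectral
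decomposition and Eisenstein series}, Cambridge Univ. Press (1995).
\item[{[MR]}] V.K.~Murty and D.~Ramakrishnan, \emph{Period relations
and the Tate conjecture for Hilbert modular surfaces}, Invent. Math.
{\bf 89}, 319--345 (1987).
\item[{[O]}] T.~Oda, {\it Periods of Hilbert modular surfaces},
Progress in Math. {\bf 19} (1982).
\item[{[RS]}] D.~Ramakrishnan and F.~Shahidi, \emph{Siegel modular
forms of genus $2$ attached to elliptic curves}, Math. Res. Lett.
{\bf 14}, 315--332 (2007).
\item[{[Ri]}] K.~Ribet, \emph{Galois representations attached to
eigenforms with Nebentypus}, Lecture Notes in Math. {\bf 601}, 17--51
(1977).
\item[{[SR]}] S.~Salamanca-Riba, \emph{On the unitary dual of real
reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the
strongly regular case}, Duke Math. J. {\bf 96}, 521--546 (1999).
\item[{[Scha]}] N.~Schappacher, {\it Periods of Hecke characters},
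Lecture Notes in Math. {\bf 1301} (1988).
\item[{[Scho]}] A.J.~Scholl, \emph{Motives for modular forms},
Invent. Math. {\bf 100}, 419--430 (1990).
\item[{[Se]}] J.-P.~Serre, {\it Abelian $\ell$-adic representations
and elliptic curves}, Benjamin (1968).
\item[{[Sw]}] N.~Sweeting, \emph{Tate classes and endoscopy for ${\rm
GSp}_4$ over totally real fields}, arXiv:2211.10838.
\item[{[Ta]}] R.~Taylor, \emph{On the $\ell$-adic cohomology of
Siegel threefolds}, Invent. Math. {\bf 114}, 289--310 (1993).
\item[{[V]}] D.~Vogan, \emph{Gelfand--Kirillov dimension for
Harish-Chandra modules}, Invent. Math. {\bf 48}, 75--98 (1978).
\item[{[VZ]}] D.~Vogan and G.~Zuckerman, \emph{Unitary
representations with non-zero cohomology}, Compositio Math. {\bf 53},
51--90 (1984).
\item[{[Wa]}] N.~Wallach, {\it Real reductive groups I}, Academic
Press (1988).
\item[{[We1]}] R.~Weissauer, \emph{Vektorwertige Siegelsche
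Modulformen kleinen Gewichtes}, J. reine angew. Math. {\bf 343},
184--202 (1983).
\item[{[We2]}] R.~Weissauer, \emph{Four dimensional Galois
representations}, Ast\'erisque {\bf 302}, 67--150 (2005).
\item[{[Y]}] H.~Yoshida, \emph{Motives and Siegel modular forms},
Amer. J. Math. {\bf 123}, 1171--1197 (2001).

\end{description}

\end{document}
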